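# Conformal completions of length spaces and the convexification problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the theorem of Bing and Moise, every compact, connected, locally connected metric space admits a compatible geodesic metric. We show that this fails for Polish spaces, which answers the non-compact convexification problem in the negative: there is a complete separable length space that is not homeomorphic to any geodesic space. It is the completion of a conformal change of a locally finite graph, or of a Riemannian manifold of any dimension $n\ge2$. In the positive direction, we prove that after an arbitrarily small conformal change of any complete separable length space, a residual set of pairs of points is joined by unique geodesics. Finally, we construct a connected, locally path-connected, non-separable metrizable space that admits no compatible length metric at all.

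## 1 Introduction

Geodesics are a basic tool of metric geometry. Triangle comparison and convexity, for instance, are usually formulated under the assumption that any two points are joined by a shortest path. It is therefore natural to ask which topological spaces carry a metric with this property.

**Definition 1.1** (Convexifiable space). A metrizable space is *convexifiable* if its topology is induced by a geodesic metric.

Open balls in a length space are path-connected, so a convexifiable space is connected and locally path-connected. The *convexification problem* asks whether the converse holds.

Menger [Men28] posed the problem for compact spaces, and it was solved affirmatively by Bing [Bin49] and Moise [Moi49]. The question of extending their theorem to non-compact spaces goes back to Bing [Bin52]. Tominaga and Tanaka [TT55] settled the locally compact case. Nikiel, Stasyuk, Tuncali and Tymchatyn [NSTT] announced the case of spaces with property S, that is, spaces covered by finitely many connected sets of arbitrarily small diameter. In a related direction, Dickman [Dic82] showed that a connected space has a totally bounded metric with approximate midpoints exactly when it has a Peano compactification.

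All these results assume some form of compactness or total boundedness. Without local compactness the Hopf–Rinow theorem fails, as one sees by joining two points by edges of lengths $1+1/n$. In this example only the metric is at fault, since giving every edge length one repairs it. To the best of our knowledge, it has remained open whether every connected, locally connected Polish space is convexifiable, and even whether every complete separable length space is.

We prove that the answer is no, and complement this in two directions.

* There is a complete separable length space $X$ with a point $o$ such that, for **every** compatible metric, no sufficiently small closed ball of positive radius about $o$ is path-connected. In particular, $X$ is not convexifiable (Theorem 4.1).
* Every complete separable length space has arbitrarily small conformal changes in which a residual set of pairs is joined by unique geodesics (Theorem 4.5). By the first result, "a residual set of pairs" cannot be improved to "all pairs", even if uniqueness is dropped.
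* A connected, locally path-connected metrizable space need not even admit a compatible length metric (Theorem 5.3). Our example of this is non-separable.

Menger and Bing call a metric *convex* if any two points have a point between them, respectively a midpoint. For complete metrics both notions are equivalent to being geodesic, so $X$ has no complete convex metric in their sense. For incomplete metrics midpoints do not even force connectedness, as $\mathbb Q$ shows, and we make no claim about that weaker notion.

The second result uses the conformal change of length spaces, in the form developed by Manzano, Mosani, Sämann and Zoghlami [MMSZ25]. They use a large conformal factor to make a locally compact length space complete, and hence geodesic. We describe $X$ in the same framework, with a factor acting in the opposite direction. We shrink a locally compact space so that its completion acquires a carefully designed boundary, and the topology near this boundary then obstructs every geodesic metric.

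Several ingredients have precedents. Completing a conformally rescaled graph is Floyd's construction [Flo80]. The proof of Proposition 3.7 is Erdős's argument [Erd40] that the rational points of Hilbert space have no non-empty bounded clopen subset; see [KOT96] for the relation of such spaces to endpoints of $\mathbb R$-trees. Theorem 4.5 is a counterpart for length spaces of Ekeland's theorem on Hilbert manifolds [Eke78], and its proof follows the Baire category scheme of [DGZ93].

The article is organized as follows. In Section 2 we recall length spaces and their conformal changes. In Section 3 we construct $X$ and establish the obstruction. Section 4 contains the solution of the convexification problem and the generic existence of geodesics. Section 5 treats length metrics on non-separable spaces, and Section 6 lists the questions that remain.

## 2 Preliminaries

We first fix our terminology for length spaces, following [BBI01], and then state the facts on conformal changes that we need.

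### 2.1 Length spaces and geodesic spaces

A metric on a topological space is *compatible* if it induces the given topology. The length of a path $\gamma$ in a metric space $(X,d)$ is denoted by $L^d(\gamma)$, and the metric speed of a Lipschitz path by $|\dot\gamma|$. We write $\mathbb N=\{1,2,\dots\}$.

**Definition 2.1** (Length space, geodesic space). A metric space $(X,d)$ is a *length space* if $d(x,y)$ is the infimum of the lengths of paths from $x$ to $y$, for all $x,y$. A *geodesic* from $x$ to $y$ is a path $\gamma\colon[0,1]\to X$ from $x$ to $y$ with $d(\gamma(s),\gamma(t))=|s-t|\,d(x,y)$. The space is *geodesic* if any two points are joined by a geodesic.

Closed balls in a geodesic space are path-connected. The completion of a length space is again a length space, since it is complete and has approximate midpoints [BBI01, §2.4].

### 2.2 Conformal changes

**Definition 2.2** (Conformal length and distance [MMSZ25]). Let $(X,d)$ be a length space and let $\Omega\colon X\to(0,\infty)$ be continuous. The *conformal length* of a path $\gamma$ is

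$$L_\Omega(\gamma):=\sup\sum_i\Big(\min_{[t_i,t_{i+1}]}\Omega\circ\gamma\Big)\,d\big(\gamma(t_i),\gamma(t_{i+1})\big),$$

where the supremum runs over all partitions $\{t_i\}$ of its domain. The *conformal distance* $d_\Omega(x,y)$ is the infimum of $L_\Omega$ over all paths from $x$ to $y$. We call the metric completion of $(X,d_\Omega)$ a *conformal completion* of $X$.

**Proposition 2.3** ([MMSZ25, §§5.1–5.2]). *In the setting of Definition 2.2 the following hold.*

1. *$d_\Omega$ is a length metric inducing the same topology as $d$, and $L^{d_\Omega}=L_\Omega$.*
2. *$L_\Omega(\gamma)$ is finite if and only if $L^d(\gamma)$ is finite. For Lipschitz $\gamma$ one has $L_\Omega(\gamma)=\int\Omega(\gamma)\,|\dot\gamma|\,dt$.*

## 3 A conformal completion with inaccessible boundary points

In this section we construct the space $X$. Its boundary contains a point $o$ and a family of points $x_\omega$ with two competing properties. On the one hand, a path can reach $x_\omega$ only through one particular sequence of compact necks. On the other hand, the points $x_\omega$ lying beyond any given neck form a connected set together with $o$. Given a continuous function, the second property allows us to choose $\omega$ so that the function is larger on infinitely many of the necks than at $x_\omega$.

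### 3.1 The model graph and the spaces modelled on it

By a *word* we mean a finite, possibly empty, sequence $w=w_1\dots w_n$ of zeros and ones, and we put $|w|=n$. The first $n$ entries of $\omega\in\{0,1\}^{\mathbb N}$ form the word $\omega|n$. We write $w\prec\omega$ if $w$ is an initial segment of $\omega$.

**Definition 3.1** (Model graph). The oriented graph $\Gamma$ has as vertices all words, together with further vertices $r_0,r_1,\dots$. Its edges are

$$w\to w0,\qquad w\to w1,\qquad w\to r_{|w|},\qquad r_n\to r_{n+1}.$$

The *height* of a vertex is

$$h(w):=\exp\Big(-\sum_{i=1}^{|w|}\Big(\frac{w_i}{i}+2^{-i}\Big)\Big),\qquad h(r_n):=e^{-n-1}.$$

For an edge $e\colon v\to v'$ we put $\ell(e):=h(v)-h(v')$.

The graph $\Gamma$ is connected and locally finite. The sum defining $h(w)$ is less than $|w|+1$, so $\ell(e)>0$ for every edge. For an infinite sequence $\omega$ we set $h(\omega):=\lim_n h(\omega|n)$, and we define

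$$E:=\{\omega: h(\omega)>0\}=\Big\{\omega:\sum_i\frac{\omega_i}{i}<\infty\Big\}.$$

**Definition 3.2** (Spaces modelled on $\Gamma$). Let $M^1$ be the graph $\Gamma$ with edges of length one. For $n\geq2$, take for each vertex $v$ a sphere $S^n$ with the interiors of $\deg v$ disjoint closed round balls removed. Gluing these pieces along their boundary spheres, as prescribed by the edges of $\Gamma$, gives a connected smooth manifold $M^n$. A length space $(M,d)$ is *modelled on $\Gamma$* if it is either $M^1$, or $M^n$ with the distance of an arbitrary smooth Riemannian metric.

Such a space is a locally finite union of non-empty compact sets $K_v$ and $C_e$, indexed by the vertices and edges of $\Gamma$, with the following properties.

* **(M1)** The $K_v$ are pairwise disjoint, and so are the $C_e$. The set $C_e$ meets $K_v$ only if $v$ is an endpoint of $e$.
* **(M2)** There is $D_v<\infty$ such that any two points of $K_v$ are joined within $K_v$ by a path of length at most $D_v$.
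* **(M3)** For $e\colon v\to v'$ we have $C_e=\Sigma_e\times[0,\eta_e]$, with $C_e\cap K_v=\Sigma_e\times\{0\}$ and $C_e\cap K_{v'}=\Sigma_e\times\{\eta_e\}$. The curves $t\mapsto(p,t)$ have unit speed, and along any unit speed curve in $C_e$ the coordinate $t$ has speed at most one.

For $M^1$ we take the vertices and edges themselves. For $M^n$ we let $C_e$ be a thin normal collar of the gluing sphere $\Sigma_e$, on which the metric has the form $dt^2+g_t$. The $K_v$ are then the closures of the components of the complement of the collars.

### 3.2 The conformal factor: definition and properties

For the rest of the section, $(M,d)$ is a fixed space modelled on $\Gamma$. We choose a conformal factor that makes the pieces $K_v$ small and gives the collar $C_e$ width $\ell(e)$.

**Definition 3.3** (The space $X$). For each vertex $v$ choose $\lambda_v>0$ such that $\lambda_vD_v\le\ell(e)$ for all edges $e$ incident to $v$. For each edge $e\colon v\to v'$ choose a smooth function $\beta_e\colon[0,\eta_e]\to(0,\infty)$ that equals $\lambda_v$ near $0$, equals $\lambda_{v'}$ near $\eta_e$, and has integral $\ell(e)$. Put

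$$\Omega:=\lambda_v\ \text{ on }K_v,\qquad \Omega(p,t):=\beta_e(t)\ \text{ on }C_e .$$

We denote by $(X,\rho)$ the completion of $(M,d_\Omega)$.

The function $\Omega$ is positive and continuous, and it is smooth if $M$ is a manifold. By Proposition 2.3, $X$ is a complete separable length space that contains $M$, with its original topology, as a dense subspace.

**Lemma 3.4.**

1. *There is a $1$-Lipschitz function $H\colon X\to[0,1]$ with $H=h(v)$ on $K_v$ for every vertex $v$.*
2. *If a non-trivial oriented path in $\Gamma$ leads from $v$ to $v'$, then $\rho(p,q)\le3\big(h(v)-h(v')\big)$ for all $p\in K_v$ and $q\in K_{v'}$.*

*Proof.* (1) Put $H:=h(v)$ on $K_v$. On $C_e$, for $e\colon v\to v'$, put $H(p,t):=h(v)-\int_0^t\beta_e$. Since $\int\beta_e=\ell(e)$, this defines a locally Lipschitz function on $M$. By (M3), $|(H\circ\gamma)'|\le\Omega(\gamma)|\dot\gamma|$ almost everywhere along each Lipschitz path $\gamma$. By Proposition 2.3, $H$ is therefore $1$-Lipschitz for $d_\Omega$, and so it extends to $X$.

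(2) Let $e_1,\dots,e_k$ be the edges of the path. Starting at $p$, we alternately cross a piece using (M2) and a collar along a curve $t\mapsto(p',t)$. The collar $C_{e_i}$ contributes conformal length $\ell(e_i)$, and the piece preceding it contributes at most $\ell(e_i)$. The last piece $K_{v'}$ contributes at most $\ell(e_k)$. Since $\sum_i\ell(e_i)=h(v)-h(v')$, the claim follows. ∎

These estimates give the boundary points that we shall use.

**Lemma 3.5.** *There are points $o\in X$ and $x_\omega\in X$, for $\omega\in E$, such that for every word $w$ and every $p\in K_w$*

$$\rho(p,o)\le3h(w),\tag{3.1}$$

$$\rho(p,x_\omega)\le3\big(h(w)-h(\omega)\big)\quad\text{whenever }w\prec\omega.\tag{3.2}$$

*Moreover, $H(o)=0$, $H(x_\omega)=h(\omega)$, and*

$$h(\omega)\le\rho(x_\omega,o)\le3h(\omega).\tag{3.3}$$

*Proof.* Let $v_0\to v_1\to\cdots$ be an oriented ray in $\Gamma$. By Lemma 3.4(2), every sequence $p_j\in K_{v_j}$ is Cauchy, and its limit does not depend on the choice of the $p_j$. This limit lies within $3\big(h(v_i)-\lim_jh(v_j)\big)$ of every point of $K_{v_i}$.

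Let $o$ be the limit along the ray $(r_n)$, and let $x_\omega$ be the limit along the ray $(\omega|n)$. This gives (3.2), while (3.1) comes from the ray $w\to r_{|w|}\to r_{|w|+1}\to\cdots$. The values of $H$ follow by continuity, and they give the lower bound in (3.3). The upper bound follows from (3.1) with $w=\omega|n$ and $n\to\infty$. ∎

### 3.3 Paths ending at the conformal boundary

We next show that the pieces $K_{\omega|n}$ act as necks for $x_\omega$. The statement concerns all continuous paths, rectifiable or not, and so it is purely topological.

**Proposition 3.6.** *Let $\omega\in E$. Every path in $X$ from $x_\omega$ to $o$ meets $K_{\omega|n}$ for all sufficiently large $n$.*

*Proof.* Put $a:=h(\omega)>0$. Stop the path at the first time at which $H=a/2$. We obtain a path $\gamma$ in $\{H\ge a/2\}$ from $x_\omega$ to a point $z$ with $H(z)=a/2$.

Let $P_n$ be the union of the pieces $K_w$ for all words $w$ beginning with $\omega|(n+1)$, and of the collars of all edges incident to these words. Let $Q_n$ be the union of all remaining pieces and collars. Both sets are closed in $M$, and they cover $M$. Each point of $M$ lies in $Q_n$ for all large $n$. By (M1),

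$$S_n:=P_n\cap Q_n\subset K_{\omega|n}\cup\bigcup_{m>n}K_{r_m}.$$

We only consider $n$ with $h(r_n)\le a/4$. Taking closures in $X$, we then have

$$\overline{S_n}\subset K_{\omega|n}\cup\{H\le a/4\}.\tag{3.4}$$

Since $H>a$ on $K_{\omega|n}$ and $H$ is $1$-Lipschitz, it follows that $\rho(z,S_n)\ge a/4$.

Every path in $M$ from $P_n$ to $Q_n$ meets $S_n$, and $d_\Omega$ is a length metric. Hence

$$\rho(q,S_n)\le\rho(p,q)\tag{3.5}$$

for $p\in P_n$ and $q\in Q_n$. By continuity, (3.5) also holds for $p\in\overline{P_n}$ and $q\in\overline{Q_n}$. In particular $\overline{P_n}\cap\overline{Q_n}\subset\overline{S_n}$.

Fix $q\in M$ with $\rho(q,z)<a/8$, and let $n$ be so large that $q\in Q_n$. If $z$ belonged to $\overline{P_n}$, then (3.5) would give $\rho(q,S_n)<a/8$, and so $\rho(z,S_n)<a/4$, a contradiction.

Thus $\gamma$ starts at $x_\omega\in\overline{P_n}$ and ends outside $\overline{P_n}$. As $X=\overline{P_n}\cup\overline{Q_n}$, the path $\gamma$ meets $\overline{P_n}\cap\overline{Q_n}\subset\overline{S_n}$. Since $H\geq a/2$ along $\gamma$, (3.4) shows that it meets $K_{\omega|n}$. ∎

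### 3.4 Connected subsets of the conformal boundary

For a word $w$ we put

$$Z_w:=\{o\}\cup\{x_\omega:\ \omega\in E,\ w\prec\omega\}.$$

The next proposition is the reason for the weights $1/i$ in Definition 3.1: they tend to zero, but their sum diverges.

**Proposition 3.7.** *Each set $Z_w$ is connected.*

*Proof.* For a word $v$ write $x(v):=x_{v000\dots}$. We first observe that, for every $\omega\in E$,

$$x(\omega|n)\to x_\omega\quad\text{and}\quad x\big((\omega|n)1\big)\to x_\omega\qquad(n\to\infty).\tag{3.6}$$

Indeed, let $\omega'$ be either $(\omega|n)000\dots$ or $(\omega|n)1000\dots$. Then

$$h(\omega')\geq h(\omega|n)\exp\Big(-2^{-n}-\frac1{n+1}\Big).$$

By (3.2),

$$\rho(x_{\omega'},x_\omega)\le3\big(h(\omega|n)-h(\omega')\big)+3\big(h(\omega|n)-h(\omega)\big),$$

and the right-hand side tends to zero.

Suppose that $Z_w$ is disconnected. Then it has a non-empty relatively clopen subset $U$ with $o\notin U$. The set $U$ has positive distance from $o$. So by (3.3) there is $a>0$ such that

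$$x_\omega\in U\ \Longrightarrow\ h(\omega)\ge a.\tag{3.7}$$

Since $U$ is relatively open, (3.6) provides a word $v_0$ beginning with $w$ such that $x(v_0)\in U$.

Suppose that $v_k$ has been chosen with $x(v_k)\in U$. Consider the points $x(v_k01^m)$ for $m\geq0$, where $1^m$ denotes a string of $m$ ones. For $m=0$ this point is $x(v_k)$, which lies in $U$. For large $m$ it is not in $U$, by (3.7) and the divergence of the harmonic series. Take the largest $m$ for which it lies in $U$, and put $v_{k+1}:=v_k01^m$. Then

$$x(v_{k+1})\in U,\qquad x(v_{k+1}1)\in Z_w\setminus U.$$

The words $v_k$ are longer and longer initial segments of one sequence $\omega$. By (3.7) we have $h(v_k)\ge h(v_k000\dots)\ge a$, so $\omega\in E$ and $x_\omega\in Z_w$. By (3.6), $x_\omega$ is a limit both of points of $U$ and of points of $Z_w\setminus U$. This contradicts $U$ being clopen. ∎

### 3.5 The obstruction

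We now combine the last two propositions. Write $\mathbf 0:=000\dots\in E$.

**Theorem 3.8.** *Let $F\colon X\to\mathbb R$ be continuous with $F(o)=0$, and let $0<c<F(x_{\mathbf 0})$. Then there is a point $x\in X$ with $F(x)=c$ such that every path from $x$ to $o$ passes through a point where $F>c$.*

*Proof.* Choose a strictly decreasing sequence $c_j\to c$ with $c_0=F(x_{\mathbf 0})$. We construct $\omega^j\in E$ and words $w_j\prec\omega^j$, each $w_{j+1}$ properly extending $w_j$, such that

$$F(x_{\omega^j})=c_j,\qquad c<F<2c_j-c\ \text{ on }K_{w_j}.\tag{3.8}$$

Start with $\omega^0:=\mathbf 0$. Suppose that $\omega^j$ is given with $F(x_{\omega^j})=c_j$, and with $w_{j-1}\prec\omega^j$ if $j\geq 1$. By (3.2) and the continuity of $F$ at $x_{\omega^j}$, every sufficiently long initial segment $w_j$ of $\omega^j$ satisfies (3.8). We fix one that is longer than $w_{j-1}$.

The set $Z_{w_j}$ is connected by Proposition 3.7, and $F$ takes the values $0$ and $c_j$ on it. Hence $F$ also takes the value $c_{j+1}\in(0,c_j)$ there. This happens at a point $x_{\omega^{j+1}}$ with $w_j\prec\omega^{j+1}$, which continues the construction.

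Let $\omega$ be the sequence that has all the $w_j$ as initial segments, and pick $p_j\in K_{w_j}$. If $h(\omega)=0$, then $p_j\to o$ by (3.1). This is impossible, since $F(p_j)>c>0=F(o)$.

So $\omega\in E$, and $p_j\to x:=x_\omega$ by (3.2). From (3.8) we obtain $F(x)=c$. By Proposition 3.6, every path from $x$ to $o$ meets $K_{w_j}$ for large $j$, and there $F>c$. ∎

## 4 Applications

We first deduce the negative solution of the convexification problem. We then show that conformal changes nevertheless produce geodesics between most pairs of points.

### 4.1 The convexification problem

**Theorem 4.1.** *The space $X$ of Definition 3.3 is a complete separable length space, and in particular a connected, locally path-connected Polish space. For every compatible metric $\delta$ on $X$ there is $R>0$ such that none of the closed balls*

$$\{x\in X:\delta(o,x)\le c\},\qquad 0<c<R,$$

*is path-connected. Consequently, $X$ is not homeomorphic to a geodesic space, nor to an open subset of one.*

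*Proof.* The first assertion was noted after Definition 3.3. Put $F:=\delta(o,\cdot)$ and $R:=F(x_{\mathbf 0})$, which is positive because $x_{\mathbf 0}\neq o$ by (3.3). For $0<c<R$, Theorem 3.8 gives a point of the closed ball of radius $c$ that cannot be joined to $o$ within this ball.

In an open subset of a geodesic space, all sufficiently small closed balls about a given point are path-connected. This proves the last claim. ∎

The Riemannian metric in Definition 3.2 was arbitrary. We therefore obtain the following contrast to the Nomizu–Ozeki theorem [NO61], by which every conformal class contains a complete metric.

**Corollary 4.2.** *For every $n\ge2$ there is a connected smooth $n$-manifold on which every Riemannian metric is conformal to a smooth metric whose metric completion is not homeomorphic to any geodesic space.*

Taking a product with a compact space does not remove the obstruction.

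**Corollary 4.3.** *If $K$ is a non-empty compact metrizable space, then $X\times K$ is not convexifiable.*

*Proof.* Let $\delta$ be a compatible metric on $X\times K$ and fix $k_0\in K$. The function

$$F(p):=\min_{k\in K}\delta\big((o,k_0),(p,k)\big)$$

is continuous on $X$ and vanishes only at $o$. Take $c$ and $x$ as in Theorem 3.8, and let $k$ realize the minimum at $x$. Every path from $(x,k)$ to $(o,k_0)$ projects to a path from $x$ to $o$. It therefore leaves the closed ball of radius $c=\delta\big((o,k_0),(x,k)\big)$ about $(o,k_0)$, and is not a geodesic. ∎

**Remark 4.4.** Among Polish spaces, admitting a complete length metric and admitting a geodesic metric are independent properties. One direction is Theorem 4.1, and the other is elementary.

Let $Y\subset\ell^1$ be the union of the half-open segments $\{te_n:0\le t<1/n\}$. This space is geodesic. It is Polish, being a compact set with countably many points removed. For any compatible length metric, each segment is a closed subset of $Y$ isometric to a half-open interval. For large $n$ it lies in the unit ball about $0$, so this interval is bounded. Hence the metric is incomplete.

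### 4.2 A generic Hopf–Rinow theorem

In this subsection $(Y,d)$ is an arbitrary complete separable length space. Let $C_b(Y)$ be the Banach space of bounded continuous functions with the supremum norm. For $u\in C_b(Y)$ we abbreviate $d_u:=d_{e^u}$ and $L_u:=L_{e^u}$. Definition 2.2 gives

$$e^{-\|u-v\|}d_v\le d_u\le e^{\|u-v\|}d_v.\tag{4.1}$$

So each $d_u$ is a complete length metric, bi-Lipschitz equivalent to $d$, and the map $(u,x,y)\mapsto d_u(x,y)$ is continuous.

**Theorem 4.5.** *For every $u$ in a residual subset of $C_b(Y)$, the pairs $(x,y)$ joined by exactly one $d_u$-geodesic form a residual subset of $Y\times Y$. In particular, this holds for conformal factors $e^u$ arbitrarily close to $1$.*

*Proof.* For $\varepsilon>0$ let $\mathcal C(u,x,y,\varepsilon)$ be the set of paths $\gamma\colon[0,1]\to Y$ such that, for all $s,t$,

$$d_u(\gamma(0),x)\le\varepsilon,\qquad d_u(\gamma(1),y)\le\varepsilon,\qquad d_u(\gamma(s),\gamma(t))\le\big(d_u(x,y)+\varepsilon\big)|s-t|.$$

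We regard these as subsets of $C([0,1],Y)$ with the uniform distance induced by $d$, which is complete. They are non-empty and closed, and they decrease as $\varepsilon\downarrow0$. Their intersection is the set of $d_u$-geodesics from $x$ to $y$.

For $k\in\mathbb N$ put

$$O_k:=\{(u,x,y):\ \operatorname{diam}\mathcal C(u,x,y,\varepsilon)<1/k\ \text{ for some }\varepsilon>0\}.$$

By Cantor's intersection theorem, there is exactly one $d_u$-geodesic from $x$ to $y$ whenever $(u,x,y)\in\bigcap_kO_k$.

The set $O_k$ is open. Indeed, by (4.1) we have $\mathcal C(u',x',y',\varepsilon/2)\subset\mathcal C(u,x,y,\varepsilon)$ for all $(u',x',y')$ sufficiently close to $(u,x,y)$.

We claim that, for fixed $x,y,k$, the set $\{u:(u,x,y)\in O_k\}$ is dense. Let $u\in C_b(Y)$ and $\eta\in(0,1)$. Choose $\theta>0$ with $12\theta e^{\|u\|}<1/k$, and put $\varepsilon:=\eta\theta/5$ and $D:=d_u(x,y)$. Take a path $\sigma\colon[0,1]\to Y$ from $x$ to $y$ that is $(D+\varepsilon)$-Lipschitz for $d_u$, and define

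$$v(p):=u(p)+\eta\min\Big\{1,\ \frac{d_u(p,\sigma([0,1]))}{\theta}\Big\}.$$

Then $\|v-u\|\le\eta$ and $d_u\le d_v$. Moreover $d_v(x,y)\le L_v(\sigma)=L_u(\sigma)\le D+\varepsilon$.

Let $\gamma\in\mathcal C(v,x,y,\varepsilon)$. It is $(D+2\varepsilon)$-Lipschitz for $d_v$, and hence for $d_u$. Its endpoints are within $d_u$-distance $\varepsilon$ of $x$ and $y$. By Proposition 2.3(1),

$$D-2\varepsilon\le L_u(\gamma)\le L_v(\gamma)\le D+2\varepsilon.\tag{4.2}$$

Suppose that $\gamma$ reached $d_u$-distance $2\theta$ from the image of $\sigma$. As $\varepsilon<\theta$, it would contain a subpath of $L_u$-length at least $\theta$ on which $v=u+\eta$. Proposition 2.3(2) would then give

$$L_v(\gamma)-L_u(\gamma)\ge(e^\eta-1)\theta\ge5\varepsilon,$$

contradicting (4.2). Hence for every $t$ there is $s$ with $d_u(\gamma(t),\sigma(s))<2\theta$.

The Lipschitz bound yields $d_u(x,\gamma(t))\le tD+3\varepsilon$ and $d_u(\gamma(t),y)\le(1-t)D+3\varepsilon$. Therefore

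$$|d_u(x,\gamma(t))-tD|\le3\varepsilon,$$

and the same estimate holds for $\sigma$. It follows that $|t-s|D\le2\theta+6\varepsilon$, and so

$$d_u(\gamma(t),\sigma(t))\le2\theta+|t-s|(D+\varepsilon)\le4\theta+7\varepsilon<6\theta.$$

Thus $\operatorname{diam}\mathcal C(v,x,y,\varepsilon)\le12\theta e^{\|u\|}<1/k$, which proves the claim.

Finally, let $(x_i,y_i)_{i\in\mathbb N}$ be dense in $Y\times Y$. By Baire's theorem, the functions $u$ with $(u,x_i,y_i)\in O_k$ for all $i$ and $k$ form a dense $G_\delta$ subset of $C_b(Y)$. For such a $u$, each set $\{(x,y):(u,x,y)\in O_k\}$ is open and dense. The intersection of these sets is the required residual set of pairs. ∎

## 5 Length metrics on non-separable spaces

The space of Theorem 4.1 is a length space, so one may ask whether the Bing–Moise theorem survives with length metrics in place of geodesic ones. We show that for general metrizable spaces it does not. The idea is to attach to a fixed tree a family of further trees, so large that every compatible metric makes all exits from one of them infinitely long.

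Let $S$ be the set of finite sequences of positive integers, and write $s{*}k$ for the sequence $s$ followed by $k$. Let $B$ be the metric tree with vertices $b_s$, $s\in S$, in which $b_s$ is joined to $b_{s*k}$ by an edge of length $2^{-k}$. We do not complete $B$.

**Definition 5.1** (The space $N$). For each function $\alpha\colon S\times\mathbb N\to\mathbb N$ we build a tree $T_\alpha$ whose vertices carry *types* $(s,m)\in S\times\mathbb N$. We start from a root of type $(\emptyset,1)$. Recursively, we attach to each vertex $u$, of type $(s,m)$, one new ray $R(u)$ starting at $u$, as follows.

* The vertices of $R(u)$ after $u$ come in consecutive blocks, numbered $k=m,m+1,\dots$.
* Block $k$ has $2\alpha(s,k)$ vertices. Their types alternate between $(s{*}k,\ k+\alpha(s,k))$ and $(s{*}(k+1),\ k+\alpha(s,k))$, beginning with the former.
* The edge of $R(u)$ leading to a vertex of block $k$ has length $2^{1-k}$.

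Join each vertex of type $(s,m)$ to $b_s$ by an *auxiliary edge* of length $2^{-m}$. Let $G$ be the metric graph formed by $B$, all the $T_\alpha$ and the auxiliary edges, with its path distance $d_G$. We define $N$ to be $G$ with the interiors of the auxiliary edges removed, equipped with the restriction of $d_G$.

Send each vertex of type $(s,m)$ to $b_s$. This extends to a $1$-Lipschitz retraction $\pi\colon G\to B$, because the endpoints of an edge of length $2^{1-k}$ in $T_\alpha$ are sent to points at distance at most $2^{-k}+2^{-k-1}$. So $B$ is isometrically embedded in $G$.

Every point of $G\setminus B$ has a neighbourhood that is a finite star. Hence $d_G$ is a metric, $B$ is closed, and each $T_\alpha$ is an open subset of $N$ carrying its usual topology as a locally finite tree.

**Lemma 5.2.** *The space $N$ is path-connected and locally path-connected.*

*Proof.* Let $u$ have type $(s,m)$. The vertices in block $k$ of $R(u)$ lie within $2^{1-k}$ of $b_s$, so the edges leading to them lie within $2^{2-k}$ of $b_s$. Thus $R(u)\cup\{b_s\}$ is an arc in $N$ from $u$ to $b_s$ that stays within $2^{2-m}$ of $b_s$. In particular, $N$ is path-connected.

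For local path-connectedness it suffices to show that points close to a given point $b$ can be joined to it by paths of small diameter. This is clear if $b\notin B$. So let $b\in B$ and $z\in N$ with $d_G(z,b)<\varepsilon$. If $z\in B$, we use the segment from $z$ to $b$ in $B$.

If $z\in T_\alpha$, take an injective path in $G$ from $z$ to $b$ of length less than $\varepsilon$. It runs in $T_\alpha$ to a vertex $u$, of type $(s,m)$ say, and then traverses the auxiliary edge to $b_s$. Hence $2^{-m}<\varepsilon$ and $d_G(b_s,b)<\varepsilon$. Follow this path from $z$ to $u$, then $R(u)$ to $b_s$, and then the segment in $B$ to $b$. The resulting path lies in $N$ and stays within $5\varepsilon$ of $b$. ∎

**Theorem 5.3.** *For every compatible metric $\delta$ on $N$ there are two points that are not joined by any $\delta$-rectifiable path. In particular, $N$ is a connected, locally path-connected metrizable space that is not homeomorphic to a length space.*

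*Proof.* For $(s,k)\in S\times\mathbb N$ put $D(s,k):=\delta(b_{s*k},b_{s*(k+1)})>0$. Choose $\alpha(s,k)$ so large that both of the following hold:

* $\alpha(s,k)\,D(s,k)\ge3$;
* every point of $N$ within $d_G$-distance $2^{-\alpha(s,k)}$ of $b_{s*k}$, or of $b_{s*(k+1)}$, is within $\delta$-distance $D(s,k)/3$ of that vertex.

We work in the tree $T_\alpha$ for this function $\alpha$. Let $u$ be one of its vertices, of type $(s,m)$. Consecutive vertices in block $k$ of $R(u)$ have $\delta$-distance at least $D(s,k)/3$. So a path that visits the vertices of one block in order has $\delta$-length at least one.

Let $\gamma$ be a path in $N$ from the root of $T_\alpha$ to $b_\emptyset$, and let $t_*$ be the first time at which it meets $B$. On $[0,t_*)$ the path lies in $T_\alpha$, and it leaves every compact subset of $T_\alpha$ as $t\to t_*$. Since $T_\alpha$ is a locally finite tree, $\gamma$ converges to one of its ends. Hence it visits the vertices $u_0,u_1,\dots$ of the ray from the root to this end, at times increasing to $t_*$. In particular $u_j\to\gamma(t_*)$, and so $\pi(u_j)\to\gamma(t_*)$.

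Suppose that this ray switches infinitely often from one of the rays $R(u)$ to another. The vertices at which it switches have types $(s_i,m_i)$, where $s_{i+1}$ extends $s_i$ by one entry. Their images $b_{s_i}$ under $\pi$ therefore run along a ray of $B$. The distance from any fixed point of $B$ to $b_{s_i}$ is eventually strictly increasing, so $(b_{s_i})$ has no limit in $B$. This is a contradiction.

Thus the ray $(u_j)$ contains a tail of some $R(u)$. So $\gamma$ passes in order through infinitely many blocks, and its $\delta$-length is infinite. ∎

## 6 Outlook

Two questions remain. The space $N$ is neither separable nor complete, and we do not know whether every connected, locally connected Polish space admits a compatible length metric. The proof of Theorem 5.3 uses uncountably many trees $T_\alpha$ to defeat every possible modulus of continuity, and it does not carry over to the separable case.

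Secondly, one may ask for a topological characterization of the convexifiable Polish spaces. A necessary condition is that every point be the only zero of a non-negative continuous function whose closed sublevel sets are all path-connected. By Theorem 3.8, this condition does not follow from the existence of a complete length metric. We do not know whether it is sufficient among complete separable length spaces.
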